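\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Precision and Cholesky Factor\\ Estimation Bounds for Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sanz-Alonso showed that the precision matrix of a Gaussian process with a local elliptic precision operator, observed at $M$ scattered locations, can be estimated in spectral norm from a number of samples that is poly-logarithmic in $M$. We give a short, self-contained proof. The bias incurred by inverting a local block of the covariance is a positive semidefinite matrix, so each of its columns is controlled by a diagonal entry, and one cutoff argument bounds that entry. The proof needs no reduction to a lattice, no entrywise decay estimate, and no bound on the condition number. The same scalar estimate gives their theorem on the Cholesky factor, with the extra logarithmic factor removed as they conjectured.
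\end{abstract}

\section{Introduction}\label{sec:intro}
This paper gives a new proof of the main theorem of Chen and Sanz-Alonso \cite[Theorem 2.3]{CS}. A Gaussian process on $[0,1]^d$ is observed at scattered locations with mesh-size $\h$, and the precision matrix $\Omega$ of the observations is to be estimated from $N$ independent samples. The condition number of $\Omega$ grows polynomially in $1/\h$. Nevertheless, the theorem provides an estimator with relative error of order $(\log^d(N/\h)/N)^{1/2}$.

The proof in \cite{CS} imports two results from the theory of operator-adapted wavelets \cite{OS}: bounds on the extreme eigenvalues of $\Omega$, and exponential decay of its entries. It matches the locations to lattice points by Hall's marriage theorem and fills the unmatched sites with artificial data. It then applies a separate estimation theorem on the lattice, whose bias term involves the condition number.

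All of these steps can be avoided. Let $\Omega^W$ be the inverse of the covariance of the observations in a window $W$, padded with zeros. Then $0\preceq\Omega^W\preceq\Omega$, and consequently
\[
\|(\Omega-\Omega^W)e_i\|^2\le\|\Omega\|\,(\Omega_{ii}-\Omega^W_{ii}).
\]
The whole $i$-th column of the bias, including its part outside the window, is thus controlled by one number. That number is the difference of the energies of two minimal interpolants, and we bound it directly from the assumptions. Apart from textbook facts about Sobolev spaces, the only outside result we use for the main theorem is the standard bound on the singular values of a Gaussian matrix.

\subsection{Related work}
The closest work is \cite{CS}, and we know of no other proof of its theorems. Our precision estimator is a variant of theirs, defined directly on the scattered points, and we treat the sampling error in one window as they do. Inverting enlarged blocks of the sample covariance was used earlier for bandable matrices \cite{HN,LR}, and the partition into cubes follows \cite{CY}.

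Our scalar estimate is a quantitative form of the \emph{screening effect}, which Stein \cite{Stein} formulated as a comparison of two prediction variances. Related bounds on the accuracy of Vecchia's approximation \cite{Vecchia} appear in \cite{SKO,KSGK}. The cutoff iteration in our proof is not new. It goes back to Matveev \cite{Matveev}, and was developed for kernel interpolation in \cite{HNW} and for numerical homogenization in \cite{MP}. We apply it to the interpolant of the \emph{local} data, called a local Lagrange function in \cite{FHNWW}, and stop once the energies have been compared. The Poincar\'e inequality it requires is classical \cite{Duchon,NWW}, and we include a proof.

For the Cholesky factor, we take the grouping of the maximin ordering into scales from \cite{SSO}. The column formula and the idea of letting nearby columns share a window come from \cite{SKO}. Sparse inverse Cholesky estimators of this kind were recently studied from a computational viewpoint in \cite{DMRGA} and for tensor data in \cite{ZK}.

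\subsection{Outline and main contributions}
\begin{itemize}
\item Section \ref{sec:main} defines the precision estimator and states the results. Theorem \ref{thm:precision} contains \cite[Theorem 2.3]{CS}. Theorem \ref{thm:cholesky} improves \cite[Theorem 2.7]{CS} by a factor $\log(1/\h)$.
\item Section \ref{sec:precision} contains the complete proof of Theorem \ref{thm:precision}. The lattice theorem of \cite{CS} is neither used nor reproved.
\item Section \ref{sec:cholesky} derives Theorem \ref{thm:cholesky} from the same screening estimate. Bartlett's decomposition takes the place of deterministic perturbation bounds for the Cholesky factorization.
\item Section \ref{sec:conclusions} concludes, and shows that smaller windows give a sharper rate for the precision.
\end{itemize}

\subsection{Notation}
Throughout, $\D=[0,1]^d$ and $s>d/2$ is an integer. Functions in $H_0^s(\D)$ are extended by zero, which makes them continuous elements of $H^s(\R^d)$. We write
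\[
|v|_{s,A}^2:=\sum_{|\alpha|=s}\int_A|\partial^\alpha v|^2,\qquad |v|_s:=|v|_{s,\R^d}.
\]
We use three standard facts \cite[Chapters 4--6]{AF}. The seminorm $|\cdot|_s$ is an equivalent norm on $H_0^s(\D)$. On a unit cube $Q$, the norm of $H^s(Q)$ is equivalent to $\|v\|_{L^2(Q)}+|v|_{s,Q}$. Since $s-d/2\ge1/2$, the space $H^s(Q)$ embeds continuously in the H\"older space $C^{0,1/4}(Q)$.

We set $[M]=\{1,\dots,M\}$. The coordinate vectors of $\R^M$ are $e_i$, and $P_B$ is the coordinate projection onto $B\subset[M]$. The Euclidean and spectral norms are denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the positive semidefinite order by $\preceq$. The constants implied by $\lesssim$ and $\asymp$ depend only on the parameters $\delta,d,s,\|\Lc\|,\|\Lc^{-1}\|$ introduced below, and on $r$ where it appears.

\section{Main results}\label{sec:main}
Subsection \ref{ssec:precision} treats the precision and Subsection \ref{ssec:cholesky} its Cholesky factor. The assumptions are those of \cite{CS}.

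\subsection{Precision estimation for Gaussian processes}\label{ssec:precision}

\begin{assumption}\label{ass:operator}
The operator $\Lc:H_0^s(\D)\to H^{-s}(\D)$ is symmetric and positive, and both $\|\Lc\|$ and $\|\Lc^{-1}\|$ are finite. It is local: the duality pairing $[\Lc u,v]$ vanishes whenever $u,v\in H_0^s(\D)$ have disjoint supports.
\end{assumption}

\begin{assumption}\label{ass:data}
For some $\h,\delta\in(0,1)$, every point of $\D$ is within distance $\h$ of one of the locations $x_1,\dots,x_M\in\D$. The locations are at distance at least $\delta\h$ from each other and from $\partial\D$.
\end{assumption}

Let $G$ be the Green's function of $\Lc$, and put $\Sigma=(G(x_i,x_j))_{i,j\in[M]}$ and $\Omega=\Sigma^{-1}$. The data $Z_1,\dots,Z_N$ are independent $\mathcal N(0,\Sigma)$ vectors, with sample covariance $\widehat\Sigma=N^{-1}\sum_nZ_nZ_n^\top$. We take $N\ge2$. This is tacit in \cite{CS}, since for $N=1$ and $\h\uparrow1$ the bound below would assert exact recovery from one sample.

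\paragraph{Partition.}
Given $b\ge1$, tile $\R^d$ by a grid of half-open cubes of side $b\h$. Each tile that contains a location defines a \emph{block} $B\subset[M]$, the set of indices of the locations in it. The \emph{window} $W_B$ consists of the indices of the locations in that tile and its $3^d-1$ neighbors. There are at most $M$ blocks, and each index belongs to at most $3^d$ windows. Comparing volumes, we see that $M\lesssim\h^{-d}$ and that each window has at most $m$ elements, for some $m\lesssim b^d$.

\paragraph{Local estimators.}
For $W\subset[M]$, let $\Omega^W$ be the $M\times M$ matrix that equals $(\Sigma_{WW})^{-1}$ on $W\times W$ and vanishes elsewhere. Define $\widehat\Omega^W$ in the same way from $\widehat\Sigma$, setting it to zero if $\widehat\Sigma_{WW}$ is singular.

\paragraph{Global estimator.}
Each column is read off from the window of its block:
\begin{equation}\label{eq:estimator}
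\widetilde\Omega:=\sum_B\widehat\Omega^{W_B}P_B,\qquad\widehat\Omega:=\tfrac12\bigl(\widetilde\Omega+\widetilde\Omega^\top\bigr).
\end{equation}

\begin{theorem}\label{thm:precision}
Let Assumptions \ref{ass:operator} and \ref{ass:data} hold, and let $r>0$. There are constants $K,C_1,C_2,C_3>0$, depending only on $r,\delta,d,s,\|\Lc\|,\|\Lc^{-1}\|$, with the following property. If $N\ge C_1\log^d(N/\h)$, then the estimator \eqref{eq:estimator} with $b=K\log(N/\h)$ satisfies
\[
\frac{\|\widehat\Omega-\Omega\|}{\|\Omega\|}\le C_3\biggl(\frac{\log^d(N/\h)}{N}\biggr)^{1/2}
\]
with probability at least $1-C_2\h^{dr}\exp(-(r+1)(\log N)^d)$.
\end{theorem}

This contains \cite[Theorem 2.3]{CS}, where the failure probability has an additional factor $\log^{dr}(N/\h)$. That factor is at least one, because a large $C_1$ forces $N\ge3$.

\subsection{Cholesky factor estimation}\label{ssec:cholesky}

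\begin{assumption}\label{ass:ordering}
The locations are in maximin order: for every $i$, the point $x_i$ maximizes the distance to $\{x_1,\dots,x_{i-1}\}\cup\partial\D$ among $x_i,\dots,x_M$.
\end{assumption}

\begin{theorem}\label{thm:cholesky}
Let Assumptions \ref{ass:operator}, \ref{ass:data}, and \ref{ass:ordering} hold, and let $r>0$. Write $\Omega=UU^\top$, with $U$ upper triangular with positive diagonal. There are constants $K,C_1,C_2,C_3>0$, depending only on $r,\delta,d,s,\|\Lc\|,\|\Lc^{-1}\|$, with the following property. If $N\ge C_1\log^d(N/\h)$, then the estimator \eqref{eq:Uhat} with $b=K\log(N/\h)$ satisfies
\[
\frac{\|\widehat U-U\|}{\|U\|}\le C_3\biggl(\frac{\log^d(N/\h)}{N}\biggr)^{1/2}
\]
with probability at least $1-C_2\h^{dr}\exp(-(r+1)(\log N)^d)$.
\end{theorem}

In \cite[Theorem 2.7]{CS}, whose proof takes $\h\le1/2$, the sample size condition has an additional factor $\log^2(1/\h)$ and the error an additional factor $\log(1/\h)$. It is conjectured in \cite[Section 6]{CS} that the latter can be removed by grouping nearby points. Theorem \ref{thm:cholesky} confirms this.

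\section{Precision estimation for Gaussian processes}\label{sec:precision}
We first state three lemmas and deduce Theorem \ref{thm:precision}. The screening estimate, Lemma \ref{lem:screening}, is proved at the end of the section.

Let $\langle u,v\rangle_\Lc:=[\Lc u,v]$. The Cauchy--Schwarz inequality for this form gives
\[
\|\Lc v\|_{H^{-s}}^2\le\|\Lc\|\langle v,v\rangle_\Lc\le\|\Lc\|^2\|v\|_{H_0^s}^2 .
\]
As $\|\Lc^{-1}\|$ is finite, the form is an inner product on $H_0^s(\D)$, and its norm satisfies $\|v\|_\Lc\asymp|v|_s$. By the definition of the Green's function, $\langle G(\cdot,x_j),v\rangle_\Lc=v(x_j)$.

\begin{lemma}[Minimal interpolation]\label{lem:min}
For $S\subset[M]$ and $z\in\R^M$,
\[
z^\top\Omega^Sz=\min\bigl\{\|v\|_\Lc^2:\ v\in H_0^s(\D),\ v(x_j)=z_j\text{ for all }j\in S\bigr\}.
\]
The minimizer is orthogonal to every function that vanishes at all $x_j$, $j\in S$. Moreover, $0\preceq\Omega^S\preceq\Omega^T\preceq\Omega$ whenever $S\subset T\subset[M]$.
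\end{lemma}
\begin{proof}
The function $\sum_{j\in S}(\Omega^Sz)_jG(\cdot,x_j)$ satisfies the constraints, has the stated orthogonality, and has squared norm $z^\top\Omega^Sz$. By Pythagoras' theorem it is the minimizer. Adding constraints cannot decrease the minimum.
\end{proof}

Call $T\subset[M]$ \emph{$\ell$-dense} if every closed ball of radius $\ell$ in $\R^d$ contains either some $x_j$ with $j\in T$ or a point outside the interior of $\D$. By Assumption \ref{ass:data}, the set $[M]$ is $\h$-dense.

\begin{lemma}[Screening]\label{lem:screening}
Under Assumption \ref{ass:operator}, there is $c>0$, depending only on $d,s,\|\Lc\|,\|\Lc^{-1}\|$, such that the following holds for all $b,\ell>0$. Let $T$ be $\ell$-dense, let $i\in T$, and let $S\subset T$ contain every $j\in T$ with $\|x_j-x_i\|_\infty\le b\ell$. Then
\[
\Omega^T_{ii}-\Omega^S_{ii}\lesssim e^{-cb}\,\Omega^T_{ii}.
\]
\end{lemma}

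\begin{lemma}[{\cite[Theorem II.13]{DS}}]\label{lem:gauss}
Let $Y$ be an $N\times m$ matrix of independent standard Gaussians, with $m\le N$, and let $t>0$. With probability at least $1-2e^{-t}$, all singular values of $Y/\sqrt N$ lie in $[1-\eps,1+\eps]$, where
\begin{equation}\label{eq:eps}
\eps:=(\sqrt m+\sqrt{2t})/\sqrt N.
\end{equation}
\end{lemma}

We also use an elementary inequality. Suppose that the sets $B$ are disjoint and that each row is nonzero in at most $\nu$ of the matrices $A_BP_B$. Cauchy--Schwarz in each coordinate gives $\|\sum_BA_BP_Bz\|^2\le\nu\sum_B\|A_BP_B\|^2\|P_Bz\|^2$, so
\begin{equation}\label{eq:overlap}
\Bigl\|\sum_BA_BP_B\Bigr\|\le\sqrt\nu\,\max_B\|A_BP_B\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:precision}]
Symmetrization does not increase the error. It therefore suffices to compare both $\Omega$ and $\widetilde\Omega$ with $\bar\Omega:=\sum_B\Omega^{W_B}P_B$.

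\emph{Bias.} Let $i\in B$ and $\Delta:=\Omega-\Omega^{W_B}$. By Lemma \ref{lem:min}, $0\preceq\Delta\preceq\Omega$, and hence $\Delta^2\preceq\|\Omega\|\Delta$. The window $W_B$ contains every $j$ with $\|x_j-x_i\|_\infty\le b\h$. Lemma \ref{lem:screening} with $T=[M]$ and $\ell=\h$ then yields
\begin{equation}\label{eq:column}
\|(\Omega-\bar\Omega)e_i\|^2=\|\Delta e_i\|^2\le\|\Omega\|\,\Delta_{ii}\lesssim e^{-cb}\|\Omega\|^2.
\end{equation}
Summing over $i$ gives $\|\Omega-\bar\Omega\|^2\le\|\Omega-\bar\Omega\|_F^2\lesssim Me^{-cb}\|\Omega\|^2$.

\emph{Sampling error.} Let $m$ be the bound on the window size, and suppose that $t>0$ is such that $\eps\le1/2$ in \eqref{eq:eps}. For a window $W$, let $Y$ be the matrix whose rows are the whitened samples $\Sigma_{WW}^{-1/2}(Z_n)_W$. Its entries are independent standard Gaussians, and
\[
\widehat\Sigma_{WW}^{-1}-\Sigma_{WW}^{-1}=\Sigma_{WW}^{-1/2}\bigl((Y^\top Y/N)^{-1}-I\bigr)\Sigma_{WW}^{-1/2}.
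\]
Since $|(1\pm\eps)^{-2}-1|\le6\eps$, Lemma \ref{lem:gauss} gives $\|\widehat\Omega^W-\Omega^W\|\le6\eps\|\Omega^W\|\le6\eps\|\Omega\|$ with probability at least $1-2e^{-t}$. By a union bound and \eqref{eq:overlap} with $\nu=3^d$,
\begin{equation}\label{eq:sampling}
\|\widetilde\Omega-\bar\Omega\|\le6\cdot3^{d/2}\,\eps\,\|\Omega\|\qquad\text{with probability at least }1-2Me^{-t}.
\end{equation}

\emph{Choice of parameters.} Put $\Lambda:=\log(N/\h)$, $K:=\max\{1,d/c\}$, $b=K\Lambda$, and $t:=(r+1)d\Lambda^d$. Take $C_1$ large enough that $N\ge C_1\Lambda^d$ implies $N\ge3$ and $\eps\le1/2$. Since $\log N\ge1$, we have $\Lambda^d\ge(\log N)^d+\log(1/\h)$. Recalling that $M\lesssim\h^{-d}$ and $m\lesssim b^d$, we obtain
\begin{equation}\label{eq:parameters}
Me^{-cb}\lesssim\frac1N\le\frac{\Lambda^d}{N},\qquad\eps^2\lesssim\frac{\Lambda^d}{N},\qquad Me^{-t}\lesssim\h^{dr}e^{-(r+1)(\log N)^d}.
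\end{equation}
Adding the bias and the sampling error proves the theorem.
\end{proof}

It remains to prove Lemma \ref{lem:screening}, for which we need a Poincar\'e inequality for functions with many zeros.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
There is $K_0\ge2$, depending only on $d$ and $s$, with the following property. Let $Q$ be a closed cube of side $\rho=K_0\ell$, and let $v\in H^s(Q)$ have a zero in every closed ball of radius $\ell$ contained in $Q$. Then
\[
\rho^{d/2}\sup_Q|v|+\sum_{|\alpha|\le s}\rho^{|\alpha|}\|\partial^\alpha v\|_{L^2(Q)}\lesssim\rho^s|v|_{s,Q}.
\]
\end{lemma}
\begin{proof}
By scaling, assume $\rho=1$. Every point of $Q$ lies in a subcube of side $2/K_0$, and that subcube contains a zero. The H\"older embedding therefore gives
\[
\|v\|_{L^2(Q)}\le\sup_Q|v|\le CK_0^{-1/4}\bigl(\|v\|_{L^2(Q)}+|v|_{s,Q}\bigr),
\]
with $C=C(d,s)$. Choose $K_0$ so that $CK_0^{-1/4}\le1/2$. Then $\|v\|_{L^2(Q)}\le\sup_Q|v|\le|v|_{s,Q}$, and so $\|v\|_{H^s(Q)}\lesssim|v|_{s,Q}$.
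\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:screening}]
Let $\rho:=K_0\ell$ and $n:=\lfloor b/K_0\rfloor-1$. We may assume $n\ge2$, since the claim is trivial for bounded $b$. Let $\psi$ be the minimizer in Lemma \ref{lem:min} for the set $S$ and $z=e_i$, so that $\|\psi\|_\Lc^2=\Omega^S_{ii}$. For $k\ge1$, define
\[
Q_k:=\{x:\|x-x_i\|_\infty\le k\rho\},\qquad E_k:=|\psi|^2_{s,\R^d\setminus Q_k},\qquad w_k:=\eta_k\psi.
\]
Here $\eta_k$ is smooth, vanishes on a neighborhood of $Q_k$, equals one outside $Q_{k+1}$, and satisfies $|\partial^\alpha\eta_k|\lesssim\rho^{-|\alpha|}$ for $|\alpha|\le s$. (Mollify the indicator of $\{\|x-x_i\|_\infty>(k+\frac12)\rho\}$ at scale $\rho/4$.) Each $w_k$ vanishes at all $x_j$ with $j\in S$, so $\langle w_k,\psi\rangle_\Lc=0$.

Fix $2\le k\le n$. The functions $w_k$ and $\psi-w_{k-1}$ have disjoint supports. By locality, $\langle w_k,w_{k-1}\rangle_\Lc=\langle w_k,\psi\rangle_\Lc=0$, and therefore
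\[
\|w_k\|_\Lc\le\|w_{k-1}-w_k\|_\Lc\lesssim|(\eta_{k-1}-\eta_k)\psi|_s .
\]
The last function vanishes outside the shell $Q_{k+1}\setminus Q_{k-1}$, which is tiled by cubes $Q$ of side $\rho$. These cubes avoid $x_i$, and every $j\in T$ with $x_j\in Q_{n+1}$ belongs to $S$. As $T$ is $\ell$-dense, $\psi$ satisfies the hypothesis of Lemma \ref{lem:poincare} on each $Q$. The Leibniz rule then gives $|(\eta_{k-1}-\eta_k)\psi|_{s,Q}\lesssim|\psi|_{s,Q}$. Squaring and summing over the cubes, and using that $w_k=\psi$ outside $Q_{k+1}$, we find
\[
E_{k+1}\le|w_k|_s^2\lesssim\|w_k\|_\Lc^2\lesssim E_{k-1}-E_{k+1}.
\]
Hence $E_{k+1}\le\theta E_{k-1}$ for a constant $\theta\in(0,1)$. Iterating, we get, for a suitable $c>0$,
\[
\|w_n\|_\Lc^2\lesssim E_{n-1}\le\theta^{\lfloor n/2\rfloor-1}E_1\lesssim e^{-cb}\|\psi\|_\Lc^2.
\]
Finally, $\psi-w_n$ is supported in $Q_{n+1}$, so it interpolates $e_i$ on all of $T$. By Lemma \ref{lem:min} and the orthogonality of $w_n$ and $\psi$,
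\[
\Omega^T_{ii}\le\|\psi-w_n\|_\Lc^2=\Omega^S_{ii}+\|w_n\|_\Lc^2 .
\]
Since $\|\psi\|_\Lc^2=\Omega^S_{ii}\le\Omega^T_{ii}$, the lemma follows.
\end{proof}

\section{Cholesky factor estimation}\label{sec:cholesky}
We repeat the preceding argument at each scale of the maximin ordering. The distances $\ell_i:=\dist(x_i,\{x_1,\dots,x_{i-1}\}\cup\partial\D)$ are nonincreasing in $i$ and are at least $\delta\h$. For $k\ge0$, put
\[
\h_k:=2^k\h,\qquad I_k:=\{i:\ell_i\ge\delta\h_k\},\qquad J_k:=I_k\setminus I_{k+1}.
\]
The sets $J_k$ partition $[M]$. Each $I_k$ is an initial segment of $[M]$, whose locations are at distance at least $\delta\h_k$ from each other and from $\partial\D$. If $i\in J_k$, then $[i]$ is $3\h_k$-dense. Indeed, every point of $\D$ is within $\h$ of a location, and by Assumption \ref{ass:ordering} every location is within $\ell_i<2\h_k$ of $\{x_1,\dots,x_{i-1}\}\cup\partial\D$.

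For each $k$, tile $\R^d$ by a grid of half-open cubes of side $b\h_k$. A block $B$ of level $k$ is the nonempty set of indices of $J_k$ in a tile. Its window $W_B$ is the set of indices of $I_k$ in that tile and its neighbors. As before, there are at most $M$ blocks in total, the windows have at most $m\lesssim b^d$ elements, and each index belongs to at most $3^d$ windows of a given level. Let $U^W$ and $\widehat U^W$ be the upper-triangular Cholesky factors of $\Sigma_{WW}^{-1}$ and $\widehat\Sigma_{WW}^{-1}$, padded with zeros. (Again $\widehat U^W=0$ in the singular case.) The estimator is
\begin{equation}\label{eq:Uhat}
\widehat U:=\sum_B\widehat U^{W_B}P_B .
\end{equation}

We need two lemmas. The first bounds the sampling error in one window, and the second shows that the coarse levels contribute little.

\begin{lemma}\label{lem:bartlett}
Let $W$ have at most $m$ elements, and suppose that $\eps\le1/2$ in \eqref{eq:eps}. Then $\|\widehat U^W-U^W\|\le6\eps\|U^W\|$ with probability at least $1-6e^{-t}$.
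\end{lemma}
\begin{proof}
Drop the padding, and assume that $W$ has exactly $m$ elements. The matrix $Y$ with rows $(Z_n)_W^\top U^W$ is standard Gaussian. Write $Y^\top Y/N=R^\top R$, with $R$ upper triangular with positive diagonal. Then $\widehat U^W=U^WR^{-1}$, by uniqueness of the Cholesky factor.

By Lemma \ref{lem:gauss}, with probability at least $1-2e^{-t}$ the singular values of $R$ lie in $[1-\eps,1+\eps]$. So do its diagonal entries, because they are its eigenvalues.

Let $\Gamma$ be the strictly upper-triangular part of $\sqrt N R$. Bartlett's decomposition \cite[Theorem 3.2.14]{Muirhead} says that the entries of $\Gamma$ above the diagonal are independent standard Gaussians. Let $\Gamma'$ be an independent lower-triangular matrix with independent standard Gaussians on and below the diagonal. Both $\Gamma+\Gamma'$ and $\Gamma-\Gamma'$ are $m\times m$ standard Gaussian matrices, and $\Gamma$ is their average. By Lemma \ref{lem:gauss}, $\|\Gamma\|\le2\sqrt m+\sqrt{2t}\le2\eps\sqrt N$ with probability at least $1-4e^{-t}$.

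On both events, $\|R-I\|\le3\eps$ and $\|R^{-1}-I\|\le\|R^{-1}\|\|R-I\|\le6\eps$.
\end{proof}

\begin{lemma}\label{lem:scales}
If $W\subset I_k$, then $\|U^W\|\lesssim2^{-k/2}\|U\|$.
\end{lemma}
\begin{proof}
Fix a smooth $\phi$ supported in the ball of radius $1/3$ about the origin, with $\phi(0)=1$. The function $\sum_{j\in W}z_j\phi((\cdot-x_j)/(\delta\h_k))$ interpolates $z$ on $W$, and its summands have disjoint supports inside $\D$. Lemma \ref{lem:min} thus gives $\|U^W\|^2=\|\Omega^W\|\lesssim\h_k^{d-2s}$.

Next, let $\psi$ be the minimal interpolant of $e_1$ on $[M]$. A closed ball of radius $3\h$ contains two disjoint closed balls of radius $\h$. One of these avoids $x_1$ and so contains a zero of $\psi$. Lemma \ref{lem:poincare}, with $\ell=3\h$ and a cube centered at $x_1$, gives $1=\psi(x_1)^2\lesssim\h^{2s-d}\|\psi\|_\Lc^2$. Hence $\|U\|^2\ge\Omega_{11}\gtrsim\h^{d-2s}$. The claim follows because $2s-d\ge1$.
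\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cholesky}]
We compare both $U$ and $\widehat U$ with $\bar U:=\sum_BU^{W_B}P_B$.

\emph{Bias.} Let $B$ be a block of level $k$ and let $i\in B$. Put $W:=W_B$, $T:=[i]$, $S:=W\cap[i]$, $u:=Ue_i$, and $v:=U^We_i$. The vector $v$ is supported on $S$. On $W\times W$, the matrix $\Sigma U^W$ equals $(U^W)^{-\top}$, which is lower triangular. Hence $\Sigma v$ agrees with $e_i/v_i$ on $S$, which gives $v_i^2=\Omega^S_{ii}$ and $v^\top\Sigma v=1$. In the same way, $\Sigma u$ agrees with $e_i/u_i$ on $T$, so that $u_i^2=\Omega^T_{ii}$, $u^\top\Sigma u=1$, and $v^\top\Sigma u=v_i/u_i\in(0,1]$. Therefore
\[
\frac{\|u-v\|^2}{\|\Omega\|}\le(u-v)^\top\Sigma(u-v)=2\Bigl(1-\frac{v_i}{u_i}\Bigr)\le2\Bigl(1-\frac{\Omega^S_{ii}}{\Omega^T_{ii}}\Bigr)\lesssim e^{-cb/3}.
\]
The last step is Lemma \ref{lem:screening} with $\ell=3\h_k$ and $b/3$ in place of $b$. It applies because $T\subset I_k$, so that $S$ contains every $j\in T$ with $\|x_j-x_i\|_\infty\le b\h_k$. Summing over $i$ gives $\|U-\bar U\|^2\lesssim Me^{-cb/3}\|U\|^2$.

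\emph{Sampling error.} With probability at least $1-6Me^{-t}$, the bound of Lemma \ref{lem:bartlett} holds in every window. Applying \eqref{eq:overlap} within each level, and then Lemma \ref{lem:scales}, we get
\[
\|\widehat U-\bar U\|\lesssim\sum_{k\ge0}2^{-k/2}\,\eps\,\|U\|\lesssim\eps\|U\|.
\]

Take $K=\max\{1,3d/c\}$, and choose $t$ and $C_1$ as in the proof of Theorem \ref{thm:precision}. Then \eqref{eq:parameters} holds with $c/3$ in place of $c$, and the theorem follows.
\end{proof}

\section{Conclusions, discussion, and future directions}\label{sec:conclusions}
Both theorems have been reduced to one comparison between diagonal entries of two inverse covariance matrices. The condition number of $\Omega$ never enters. In the proof of Theorem \ref{thm:precision}, the parameter $b$ grows with $1/\h$ only because we bounded the bias in the Frobenius norm. Avoiding that step gives a sharper rate.

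\begin{proposition}\label{prop:sharp}
Let Assumptions \ref{ass:operator} and \ref{ass:data} hold. There are $K,C>0$, depending only on $\delta,d,s,\|\Lc\|,\|\Lc^{-1}\|$, with the following property. If $t>0$ and $N\ge C((\log N)^d+t)$, then the estimator \eqref{eq:estimator} with $b=K\log N$ satisfies
\[
\frac{\|\widehat\Omega-\Omega\|}{\|\Omega\|}\lesssim\biggl(\frac{(\log N)^d+t}{N}\biggr)^{1/2}
\]
with probability at least $1-2Me^{-t}$.
\end{proposition}
\begin{proof}
Let $W_{B,n}$ index the locations in the $(2n+1)^d$ tiles centered on the tile of $B$. Then $W_{B,1}=W_B$, and $W_{B,n}=[M]$ for large $n$. Hence $\Omega-\bar\Omega=\sum_{n\ge1}A_n$, where
\[
A_n:=\sum_B\bigl(\Omega^{W_{B,n+1}}-\Omega^{W_{B,n}}\bigr)P_B.
\]
Each difference lies between $0$ and $\Omega-\Omega^{W_{B,n}}$. As in \eqref{eq:column}, it follows that $\|A_ne_i\|^2\lesssim e^{-cnb}\|\Omega\|^2$. The $(j,i)$ entry of $A_n$ vanishes unless $\|x_i-x_j\|_\infty\le(n+2)b\h$, so each row has $\lesssim(nb)^d$ nonzero entries. Applying \eqref{eq:overlap} to single columns gives, for $b\ge1$,
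\[
\|\Omega-\bar\Omega\|\lesssim\sum_{n\ge1}(nb)^{d/2}e^{-cnb/2}\|\Omega\|\lesssim e^{-cb/4}\|\Omega\|.
\]
Take $K=\max\{2,2/c\}$ and add \eqref{eq:sampling}.
\end{proof}

Taking $t\asymp\log M$ shows that, for a fixed accuracy, a sample size of order $\log M$ suffices in every dimension, in place of $(\log M)^d$. We have not addressed matching lower bounds. Nor have we treated non-integer $s$, where the precision operator is nonlocal and the orthogonality of $w_{k-1}$ and $w_k$ is lost.

\end{document}
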